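\documentclass{amsart}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathcal L}}
\def\KK{{\mathcal K}}
\def\ol{\overline}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[The $t$-Martin boundary: a short proof]{The $t$-Martin boundary of reflected random walks on a half-space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ignatiouk-Robert that describes the $t$-Martin boundary of a reflected random walk on $\Z^{d-1}\times\N$. It rests on an averaging argument and on the binomial formula. All directions are treated together, no large deviation principle is used, and the aperiodicity hypothesis of the original statement is not needed.
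\end{abstract}
\maketitle

\section{Introduction}

We begin with the definitions needed to state the result. Let $P=(p(z,z'))$ be an irreducible substochastic kernel on a countable set $E$. Its convergence norm $\rho(P)=\limsup_n P^n(z,z')^{1/n}$ does not depend on $z,z'$, and for $t>\rho(P)$ the Green function
\[
G_t(z,z')=\sum_{n\ge0}t^{-n}P^n(z,z')
\]
is positive and finite.

\begin{defi}
A function $f\ge0$ is $t$-harmonic if $Pf=tf$, and $t$-superharmonic if $Pf\le tf$. Given $z_0\in E$, the $t$-Martin kernel is
\[
K_t(z,z')=G_t(z,z')/G_t(z_0,z').
\]
A sequence $(z_n)$ tending to infinity in $E$ converges to a point of the $t$-Martin boundary if $K_t(\cdot,z_n)$ has a pointwise limit. The $t$-Martin compactification is called stable if the convergent sequences are the same for all $t>\rho(P)$.
\end{defi}

The general theory can be found in Woess~\cite{Woess}. Stability was introduced by Picardello and Woess~\cite{PW} in their study of products of Markov chains. Ney and Spitzer~\cite{NS} determined the Martin boundary of homogeneous walks on $\Z^d$ by means of a local limit theorem. Kurkova and Malyshev~\cite{KM} used complex analysis to treat reflected walks on a half-plane with nearest neighbour jumps in the interior.

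For reflected walks on $\Z^{d-1}\times\N$ with unbounded jumps, the $t$-Martin boundary was found by Ignatiouk-Robert~\cite{IRt}, who deduced that it need not be stable. Her proof, the only one we know in this generality, is a reduction to the case $t=1$, for which it relies on the arguments of~\cite{IRr}. These use a sample path large deviation principle for processes with discontinuous statistics, and a ratio limit theorem~\cite{FM,IRk} applied after a change of measure. In the directions where the optimal trajectory first follows the boundary and then leaves it, no suitable change of measure exists. The proof is then completed by a study of optimal trajectories, a decomposition of a renewal equation, and the Martin boundary of the killed walk~\cite{IRk}.

The aim of this paper is to give a short and self-contained proof. We keep the plan of~\cite{IRk,IRr}: a lower bound for the Green function gives a ratio limit for horizontal shifts, and this determines the limiting harmonic function. The simplification comes from two points.
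\begin{enumerate}
\item The logarithms of positive superharmonic functions, suitably normalized, form a compact convex set. Averaging over translations in this set gives both the value of $\rho(P)$ and the lower bound for the Green function. This replaces all the large deviation theory.
\item The ratio limit needs no change of measure. It is enough to have a function that is \emph{almost} superharmonic, and a sum of two exponentials provides one in every direction. The difficult case of~\cite{IRr} therefore disappears.
\end{enumerate}

Several ingredients are borrowed. Inequality~\eqref{e-binom} below is an algebraic form of the Bernoulli part decomposition of Foley and McDonald~\cite{FM}, which was extended in~\cite{IRk}. Fixed point theorems have long been used to produce exponential solutions, see Conze and Guivarc'h~\cite{CG} and Lin and Pinchover~\cite{LP}, and the averaging in Lemma~\ref{l-av} is the device of Krylov and Bogolyubov. The extreme point argument in Proposition~\ref{p-harm} is that of Choquet and Deny~\cite{CD} and of Doob, Snell and Williamson~\cite{DSW}. No result of these papers is assumed. We quote three textbook facts: the Markov--Kakutani theorem, the Krein--Milman theorem and the sum rule for normal cones.

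\section{Main results}\label{s-main}

Let $\N=\{0,1,2,\dots\}$, $E=\Z^{d-1}\times\N$ and $H=\Z^{d-1}\times\{0\}$. We write $z=(x,y)$ for points of $\Z^d$ and $a=(\alpha,\beta)$ for points of $\R^d$, where $y$ and $\beta$ are the last coordinates. Given two non-zero positive measures $\mu,\mu_0$ on $\Z^d$ of mass at most one, the reflected random walk on $E$ has the kernel
\[
p(z,z')=\begin{cases}\mu(z'-z)&\text{if } z\in E\setminus H,\\ \mu_0(z'-z)&\text{if } z\in H.\end{cases}
\]
The following hypotheses are in force throughout.
\begin{enumerate}
\item[(H0)] {\em $\mu(x,y)=0$ when $y<-1$, and $\mu_0(x,y)=0$ when $y<0$.}
\item[(H1)] {\em The kernel $P$ is irreducible on $E$.}
\item[(H2)] {\em The walk on $\Z^d$ with jump measure $\mu$ is irreducible.}
\item[(H3)] {\em For every $a\in\R^d$,}
\[
\varphi(a)=\sum_{z}\mu(z)e^{a\cdot z}<\infty,\qquad \varphi_0(a)=\sum_z\mu_0(z)e^{a\cdot z}<\infty .
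\]
\end{enumerate}
In~\cite{IRt} the last coordinate of the walk in (H2) is also required to be aperiodic. We do not assume this.

The first statement, Proposition~2.1 of~\cite{IRt}, gives the range of $t$.

\begin{prop}\label{p-rho}
Under (H0)--(H3), $\displaystyle\rho(P)=\inf_{a\in\R^d}\max\{\varphi(a),\varphi_0(a)\}$.
\end{prop}

By (H2), the support of $\mu$ lies in no half-space $\{z:v\cdot z\le0\}$ with $v\ne0$. Hence $\varphi$ is strictly convex and tends to infinity at infinity. By (H0) and (H1), the convex function $\varphi_0$ satisfies
\be\label{e-mono}
\partial_\beta\varphi_0>0\quad\text{on }\R^d .
\ee
For $t>\rho(P)$ put
\[
D^t=\{a:\varphi(a)\le t\},\qquad D_0^t=\{a:\varphi_0(a)\le t\},
\]
\[
\partial_+D^t=\{\varphi=t,\ \partial_\beta\varphi\ge0\},\qquad \partial_0D^t=\{\varphi=t,\ \partial_\beta\varphi=0\}.
\]
The set $D^t$ is compact, and the vertical line through a point $a\in D^t$ meets it in a segment. We denote the lower end of this segment by $\ol a^t$. The upper end is the only point of the line in $\partial_+D^t$, and the two ends coincide exactly when $a\in\partial_0D^t$. Let
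\[
\hat D^t=\{a\in D^t:\varphi_0(\ol a^t)\le t\},\qquad \Gamma^t_+=\hat D^t\cap\partial_+D^t .
\]
If $\Theta^t\subset\R^{d-1}$ is the image of $D^t\cap D_0^t$ under $(\alpha,\beta)\mapsto\alpha$, then \eqref{e-mono} gives
\be\label{e-hat}
\hat D^t=(\Theta^t\times\R)\cap D^t .
\ee
So $\hat D^t$ is compact and convex. Its normal cone at $a\in\hat D^t$ is
\[
V_t(a)=\{q\in\R^d: b\cdot q\le a\cdot q\ \text{ for all } b\in\hat D^t\}.
\]
For $a\in\Gamma_+^t$ and $z=(x,y)\in E$, set
\[
h_{a,t}(z)=\begin{cases}
e^{a\cdot z}-\dfrac{t-\varphi_0(a)}{t-\varphi_0(\ol a^t)}\,e^{\ol a^t\cdot z}&\text{if } \varphi_0(\ol a^t)<t,\ a\notin\partial_0D^t,\\[3mm]
\Bigl(y+\dfrac{\partial_\beta\varphi_0(a)}{t-\varphi_0(a)}\Bigr)e^{a\cdot z}&\text{if } \varphi_0(\ol a^t)<t,\ a\in\partial_0D^t,\\[3mm]
e^{\ol a^t\cdot z}&\text{if } \varphi_0(\ol a^t)=t .
\end{cases}
\]

We need only the following description of the normal cone.

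\begin{lemma}\label{l-cone}
Let $t>\rho(P)$ and $a\in\hat D^t$. Then $V_t(a)$ is the set of sums $\gamma+v$, where $\gamma\in\R^{d-1}\times\{0\}$ and $v\in\R^d$ satisfy
\[
a\cdot\gamma=\max_{b\in D^t\cap D_0^t}b\cdot\gamma,\qquad a\cdot v=\max_{b\in D^t}b\cdot v .
\]
\end{lemma}

\begin{proof}
If two convex sets have a common interior point, the normal cone to their intersection is the sum of their normal cones \cite[Corollary~23.8.1]{R}. By Proposition~\ref{p-rho}, $D^t\cap D_0^t$ has an interior point, so this rule applies to \eqref{e-hat}. The conditions on $\gamma$ and $v$ say that these vectors are normal at $a$ to $\Theta^t\times\R$ and to $D^t$ respectively.
\end{proof}

We can now state the result, which is Theorem~1 of~\cite{IRt} without the aperiodicity hypothesis.

\begin{theorem}\label{th}
Assume (H0)--(H3) and let $t>\rho(P)$.
\begin{itemize}
\item[(i)] Every unit vector $q\in\R^{d-1}\times[0,+\infty[$ belongs to $V_t(a)$ for exactly one $a\in\Gamma_+^t$.
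\item[(ii)] Let $a\in\Gamma^t_+$, and let $z_n\in E$ satisfy $|z_n|\to\infty$ and $\dist(V_t(a),z_n/|z_n|)\to0$. Then
\[
\lim_{n\to\infty}K_t(z,z_n)=h_{a,t}(z)/h_{a,t}(z_0)\qquad\text{for all } z\in E .
\]
\end{itemize}
\end{theorem}

Different points of $\Gamma_+^t$ give different limits. Indeed, $h_{a,t}(x,y)=e^{\alpha\cdot x}h_{a,t}(0,y)$, and a point $a=(\alpha,\beta)\in\Gamma^t_+$ is determined by $\alpha$.

Section~\ref{s-ex} illustrates the theorem and is not used afterwards. Proposition~\ref{p-rho} is proved in Section~\ref{s-rho}, and Theorem~\ref{th} in Section~\ref{s-th}.

\section{Example}\label{s-ex}

Here is an explicit instance of the instability discovered in~\cite{IRt}. Let $d=2$, let $\mu$ be the jump law of the simple random walk, and let $\mu_0$ be the unit mass at $(1,1)$. Then
\[
\varphi(\alpha,\beta)=\tfrac12(\cosh\alpha+\cosh\beta),\qquad\varphi_0(\alpha,\beta)=e^{\alpha+\beta},\qquad\rho(P)=1 .
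\]
For $t>1$ there is a unique point $a_t=(\alpha_t,\beta_t)$ with $\beta_t>0$, $\alpha_t=\beta_t+\log t$ and $\varphi(a_t)=t$. At $\ol{a_t}^{\,t}=(\alpha_t,-\beta_t)$ both $\varphi$ and $\varphi_0$ equal $t$, and $(1,0)$ is a positive combination of their gradients. So $a_t\in\Gamma_+^t$, and $\alpha_t$ is the right end of the interval $\Theta^t$. By Lemma~\ref{l-cone}, $V_t(a_t)$ is the sector $\{0\le\arg q\le\omega_t\}$, where
\[
0<\omega_t=\arctan\frac{\sinh\beta_t}{\sinh\alpha_t}<\frac1t .
\]
Given $s>1$, choose $t$ with $\omega_t<\omega_s$, and take $z_n\to\infty$ with $\arg z_{2n}=0$ and $\arg z_{2n+1}\to\omega_s$. By Theorem~\ref{th}, the sequence $K_s(\cdot,z_n)$ converges, whereas $K_t(\cdot,z_n)$ has two distinct limit points. The $t$-Martin compactification of this walk is therefore unstable.

\section{Proof of Proposition~\ref{p-rho}}\label{s-rho}

Fix $t>\rho(P)$ and divide $\mu$ and $\mu_0$ by $t$. The objects defined above for the value $t$ become the corresponding objects for the value $1$. The new measures may have mass greater than one, but no bound on their mass will be used. \emph{In this section and the next we therefore take $t=1$ and omit the index $t$.} Thus $G=\sum_nP^n$ is finite, and $G(\cdot,z')$ is positive, superharmonic, and harmonic outside $z'$.

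It is convenient to work with the kernel
\[
Q=\sum_{k\ge0}2^{-k-1}P^k .
\]
The power series identities $\sum_{k\ge0}2^{-k-1}s^k=(2-s)^{-1}$ and $\sum_{k\ge1}(2-s)^{-k}=(1-s)^{-1}$ show that
\be\label{e-GQ}
G=\sum_{k\ge1}Q^k,
\ee
and that, for $f\ge0$ and $0<s<2$,
\be\label{e-Qf}
Pf\le sf\quad\Longrightarrow\quad Qf\le(2-s)^{-1}f .
\ee

\begin{lemma}\label{l-harnack}
There is $0<\delta<1$ such that $Q(z,z')\ge\delta$ for all $z,z'\in E$ with $|z-z'|=1$. For every superharmonic $f>0$, the function $\log f$ is $C$-Lipschitz, with $C=\sqrt d\,\log(1/\delta)$.
\end{lemma}

\begin{proof}
For each unit vector $u\in\Z^d$, choose by (H2) a path from $0$ to $u$ with steps in the support of $\mu$. If the last coordinate of $z$ is large enough, the translate of this path by $z$ stays in $E\setminus H$, and it gives a lower bound for $Q(z,z+u)$ independent of $z$. Up to horizontal translation, finitely many pairs $(z,z+u)$ remain, and for these $Q(z,z+u)>0$ by (H1).

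If $f$ is superharmonic, then $f\ge Qf$ by \eqref{e-Qf}, so $f(z)\ge\delta f(z')$ for neighbours $z,z'$. It remains to join any two points $z,z'\in E$ by at most $\sqrt d\,|z-z'|$ unit steps in $E$.
\end{proof}

\begin{lemma}\label{l-slope}
Let $f>0$ be superharmonic, with $f(x,y)=e^{\alpha\cdot x}f(0,y)$ on $E$. Then there is $\beta$ such that $(\alpha,\beta)\in D\cap D_0$ and $f(0,y+1)\ge e^\beta f(0,y)$ for all $y\in\N$.
\end{lemma}

\begin{proof}
Define $e^\beta=\inf_yf(0,y+1)/f(0,y)$, which is positive by Lemma~\ref{l-harnack}, and put $b=(\alpha,\beta)$. Then $f(z+\xi)\ge e^{b\cdot\xi}f(z)$ for all $z,\xi\in E$. Hence $Pf(0)\le f(0)$ gives $\varphi_0(b)\le1$.

Given $\eta>0$, choose $z=(0,y)$ with $y\ge1$ and $f(0,y)\le e^{\beta+\eta}f(0,y-1)$. Then $f(z+\xi)\ge e^{b\cdot\xi-\eta}f(z)$ for every $\xi\in\Z^d$ with last coordinate at least $-1$. By (H0), $Pf(z)\le f(z)$ gives $\varphi(b)\le e^\eta$. Let $\eta\to0$.
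\end{proof}

Let $\LL_E$ be the set of $C$-Lipschitz functions $\ell:E\to\R$ such that $\ell(0)=0$ and
\be\label{e-L}
\sum_{z'}p(z,z')\,e^{\ell(z')-\ell(z)}\le1
\ee
for all $z\in E\setminus H$. Let $\LL_H$ be the subset for which \eqref{e-L} holds on $H$ as well. By Lemma~\ref{l-harnack},
\be\label{e-green}
\log\bigl(G(\cdot,z')/G(0,z')\bigr)\in\LL_H\subset\LL_E\qquad\text{for all } z'\in E .
\ee
Both sets are convex, because the exponential is convex. Both are compact for pointwise convergence, by the Lipschitz bound and Fatou's lemma. From now on $\Lambda$ stands for either $H$ or $E$. The maps
\[
\tau_u\ell=\ell(\cdot+u)-\ell(u),\qquad u\in\Lambda,
\]
are continuous and linear, they commute, and they send $\LL_\Lambda$ into itself. Put
\[
B_H=D\cap D_0,\qquad B_E=D .
\]

\begin{lemma}\label{l-fix}
Let $\KK\subset\LL_\Lambda$ be non-empty, closed and convex, with $\tau_u\KK\subset\KK$ for all $u\in\Lambda$. Then there are $\ell\in\KK$ and $b\in B_\Lambda$ such that $\ell(u)=b\cdot u$ for all $u\in\Lambda$.
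\end{lemma}

\begin{proof}
The Markov--Kakutani theorem \cite[V.10.6]{DS} states that commuting continuous linear maps that send a non-empty compact convex set into itself have a common fixed point in this set. Thus some $\ell\in\KK$ satisfies
\[
\ell(z+u)=\ell(z)+\ell(u),\qquad z\in E,\ u\in\Lambda .
\]
If $\Lambda=E$, then $\ell(z)=b\cdot z$ for some $b$, and \eqref{e-L} reads $\varphi(b)\le1$. If $\Lambda=H$, then $\ell(x,y)=\alpha\cdot x+\ell(0,y)$ for some $\alpha$, and Lemma~\ref{l-slope} applied to $e^\ell$ provides $b=(\alpha,\beta)\in D\cap D_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-rho}]
Lemma~\ref{l-fix} with $\KK=\LL_H$ shows that $D\cap D_0\ne\emptyset$. In terms of the original measures, $\inf_a\max\{\varphi(a),\varphi_0(a)\}\le t$ for every $t>\rho(P)$. Conversely, $f(z)=e^{a\cdot z}$ satisfies $Pf\le sf$ with $s=\max\{\varphi(a),\varphi_0(a)\}$. Hence $P^n(0,0)\le s^n$ and $\rho(P)\le s$.
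\end{proof}

\section{Proof of Theorem~\ref{th}}\label{s-th}

\subsection{Proof of assertion (i)}
The function $b\mapsto b\cdot q$ attains its maximum on the non-empty compact set $\hat D$. Since the last coordinate of $q$ is non-negative, a maximizer remains a maximizer when it is moved up to the end of its vertical segment. This gives $a\in\Gamma_+$ with $q\in V(a)$.

Suppose that $a_1\ne a_2$ are two such points. They lie on different vertical lines, so $\ol a_1\ne\ol a_2$. Put $a=(a_1+a_2)/2$ and $b=(\ol a_1+\ol a_2)/2$. Then $\varphi(a)<1$ and $\varphi(b)<1$ by strict convexity, and $\varphi_0(b)\le1$. By \eqref{e-mono}, a point slightly below $b$ is interior to $D\cap D_0$. This point lies on the vertical line through $a$, so $a$ is interior to $\hat D$ by \eqref{e-hat}. This is impossible, since $a$ maximizes a non-zero linear function on $\hat D$. \qed

\subsection{A lower bound for the Green function}
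Write $\sigma_\Lambda(v)=\max_{b\in B_\Lambda}b\cdot v$.

\begin{lemma}\label{l-av}
Let $\ell_n\in\LL_\Lambda$, $v_n\in\Lambda$ and $r_n\to+\infty$, with $v_n/r_n\to v$. Then
\[
\limsup_{n\to\infty}\ell_n(v_n)/r_n\le\sigma_\Lambda(v).
\]
\end{lemma}

\begin{proof}
The function $N(z)=\max_{\ell\in\LL_\Lambda}\ell(z)$ is $C$-Lipschitz. We first show that, for every $u\in\Lambda$,
\be\label{e-kappa}
\kappa:=\limsup_{k\to\infty}N(ku)/k\le\sigma_\Lambda(u).
\ee
Choose $\psi_k\in\LL_\Lambda$ with $\psi_k(ku)=N(ku)$, and let $A_k=k^{-1}\sum_{j=0}^{k-1}\tau_{ju}\psi_k\in\LL_\Lambda$. The increment
\[
A_k(z+u)-A_k(z)=\bigl(\psi_k(z+ku)-\psi_k(z)\bigr)/k
\]
differs from $N(ku)/k$ by at most $2C|z|/k$. Hence the set
\[
\KK=\{\ell\in\LL_\Lambda:\ \ell(z+u)-\ell(z)=\kappa\ \text{ for all } z\in E\}
\]
contains a limit point of $(A_k)$. It is closed, convex and invariant under all $\tau_{u'}$, $u'\in\Lambda$. Lemma~\ref{l-fix} gives $\kappa=b\cdot u$ for some $b\in B_\Lambda$, which proves \eqref{e-kappa}.

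Now fix an integer $m\ge1$. Let $u\in\Lambda$ be the coordinatewise integer part of $mv$, and let $k_n$ be the integer part of $r_n/m$. Since $\ell_n(v_n)\le N(k_nu)+C|v_n-k_nu|$, inequality \eqref{e-kappa} yields
\[
\limsup_{n\to\infty}\ell_n(v_n)/r_n\le\sigma_\Lambda(u/m)+C|v-u/m| .
\]
As $m\to\infty$ we have $u/m\to v$, and the lemma follows.
\end{proof}

\begin{prop}\label{p-low}
Let $a\in\hat D$, and let $z_n\in E$ satisfy $|z_n|\to\infty$ and $z_n/|z_n|\to q\in V(a)$. Then, for every $z\in E$,
\[
\liminf_{n\to\infty}\frac1{|z_n|}\log G(z,z_n)\ge-a\cdot q .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l-harnack} we may take $z=0$. Write $q=\gamma+v$ as in Lemma~\ref{l-cone}, and choose $u_n\in H$ with $u_n/|z_n|\to\gamma$. Then $z_n-u_n\in E$ and $(z_n-u_n)/|z_n|\to v$. Let $\ell_n$ be the function \eqref{e-green} with $z'=z_n$. Since $G(z_n,z_n)\ge1$,
\[
-\log G(0,z_n)\le\ell_n(z_n)=\ell_n(u_n)+(\tau_{u_n}\ell_n)(z_n-u_n).
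\]
Apply Lemma~\ref{l-av} with $\Lambda=H$ to the first term and with $\Lambda=E$ to the second. After division by $|z_n|$, the upper limit of the right side is at most $\sigma_H(\gamma)+\sigma_E(v)=a\cdot q$.
\end{proof}

\subsection{The ratio limit}

\begin{prop}\label{p-ratio}
Under the hypotheses of Proposition~\ref{p-low}, for every $z\in E$ and every unit vector $u\in H$,
\[
\limsup_{n\to\infty}G(z+u,z_n)/G(z,z_n)\le e^{a\cdot u}.
\]
\end{prop}

\begin{proof}
Fix $c>\delta e^{a\cdot u}$. There is $\lambda>1$ such that
\be\label{e-lambda}
\lambda^{-c}\bigl(1+(\lambda-1)\delta e^{a\cdot u}\bigr)<1,
\ee
because at $\lambda=1$ the left side equals $1$ and has a negative derivative.

Let $T$ be the kernel of the shift $Tf(z)=f(z+u)$. It commutes with $P$, hence with $Q$, and the kernel $R=Q-\delta T$ is non-negative by Lemma~\ref{l-harnack}. Put
\[
\tilde Q=\lambda^{-c}(\lambda\delta T+R)=\lambda^{-c}\bigl(Q+(\lambda-1)\delta T\bigr).
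\]
For $k\ge1$ and $M_{k,j}=\binom kj(\delta T)^jR^{k-j}\ge0$, the binomial formula gives
\[
\delta TQ^{k-1}=\sum_{j=0}^k\frac jk\,M_{k,j},\qquad Q^k=\sum_{j=0}^kM_{k,j},\qquad\tilde Q^k=\sum_{j=0}^k\lambda^{j-ck}M_{k,j}.
\]
We have $j/k\le c$ if $j\le ck$, and $j/k\le1\le\lambda^{j-ck}$ otherwise. Therefore $\delta TQ^{k-1}\le cQ^k+\tilde Q^k$ entrywise. Summing over $k\ge2$ and using \eqref{e-GQ}, we obtain
\be\label{e-binom}
\delta\,G(z+u,z_n)\le c\,G(z,z_n)+\sum_{k\ge2}\tilde Q^k(z,z_n).
\ee

To bound the last sum we use, for small $\eps>0$, the function
\[
f(z)=\eps\,e^{(a+\eps q)\cdot z}+e^{(\ol a+\eps q)\cdot z}.
\]
The two exponentials agree on $H$. Hence $Tf=e^{(a+\eps q)\cdot u}f$ and $Pf\le s_\eps f$, where
\[
s_\eps=\max\Bigl\{\varphi(a+\eps q),\ \varphi(\ol a+\eps q),\ \frac{\eps\varphi_0(a+\eps q)+\varphi_0(\ol a+\eps q)}{\eps+1}\Bigr\}.
\]
Since $a\in\hat D$, we have $s_\eps\to\max\{\varphi(a),\varphi(\ol a),\varphi_0(\ol a)\}=1$ as $\eps\to0$. By \eqref{e-Qf}, for small $\eps$,
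\[
\tilde Qf\le\theta f,\qquad\theta=\lambda^{-c}\bigl((2-s_\eps)^{-1}+(\lambda-1)\delta e^{(a+\eps q)\cdot u}\bigr),
\]
and by \eqref{e-lambda} we can fix $\eps>0$ so that $\theta<1$. Then $\tilde Q^k(z,z_n)f(z_n)\le\theta^kf(z)$, and consequently
\[
\sum_{k\ge2}\tilde Q^k(z,z_n)\le\frac{f(z)}{(1-\theta)\eps}\,e^{-(a+\eps q)\cdot z_n}=e^{-(a\cdot q+\eps+o(1))|z_n|}.
\]
By Proposition~\ref{p-low}, this is $o(G(z,z_n))$. So \eqref{e-binom} shows that the upper limit in the statement is at most $c/\delta$. Let $c$ decrease to $\delta e^{a\cdot u}$.
\end{proof}

\subsection{Harmonic functions}

\begin{prop}\label{p-harm}
Let $a=(\alpha,\beta)\in\Gamma_+$, and let $h>0$ be harmonic with $h(x,y)=e^{\alpha\cdot x}h(0,y)$ on $E$. Then $h$ is a constant multiple of $h_a$.
\end{prop}

\begin{proof}
Write $\ol a=(\alpha,\ol\beta)$, $r=e^{\beta-\ol\beta}\ge1$ and $h(z)=e^{\ol a\cdot z}g(y)$. Since $\ol a$ is the lowest point of $D$ on its vertical line, Lemma~\ref{l-slope} shows that $g$ is non-decreasing. The numbers $m_k=\sum_x\mu(x,k)e^{\ol a\cdot(x,k)}$, $k\ge-1$, have sum $\varphi(\ol a)=1$. Harmonicity outside $H$ therefore means that
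\[
\sum_{k\ge-1}m_k\bigl(g(y+k)-g(y)\bigr)=0,\qquad y\ge1 .
\]
For the increments $w(y)=g(y+1)-g(y)\ge0$, this becomes
\be\label{e-w}
w(y)=\sum_{j\ge1}\pi_j\,w(y+j),\quad y\ge0,\qquad\text{where }\ \pi_j=\frac1{m_{-1}}\sum_{k\ge j}m_k .
\ee
Here $m_{-1}>0$ and $\pi_1>0$ by (H0) and (H2), and $\sum_j\pi_js^j<\infty$ for all $s>0$ by (H3).

Put $g_*(y)=r^y$ if $a\notin\partial_0D$, in which case $r>1$. Put $g_*(y)=y$ if $a\in\partial_0D$, in which case $r=1$. Then $e^{\ol a\cdot z}g_*(y)$ equals $e^{a\cdot z}$ or $ye^{a\cdot z}$ respectively, and it is harmonic outside $H$. Taking increments, we see that in both cases $y\mapsto r^y$ solves \eqref{e-w}.

We claim that every non-negative solution of \eqref{e-w} is a multiple of this one. Such a solution satisfies $\pi_1w(y+1)\le w(y)$. In particular it vanishes identically if $w(0)=0$, and by dominated convergence the convex set $W$ of non-negative solutions with $w(0)=1$ is compact in $\R^{\N}$. Let $w$ be an extreme point of $W$. It is the sum of the non-negative solutions $\pi_1w(\cdot+1)$ and $w-\pi_1w(\cdot+1)$, so $w(\cdot+1)=sw$ for some $s\ge0$. Then \eqref{e-w} gives $\sum_j\pi_js^j=1=\sum_j\pi_jr^j$, whence $s=r$. By the Krein--Milman theorem \cite[V.8.4]{DS}, a compact convex subset of $\R^{\N}$ is the closed convex hull of its extreme points. So $W$ is a single point, and the claim follows.

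Thus $g=c_1+c_2g_*$ for some constants $c_1,c_2$. The equation $Ph(0)=h(0)$ now reads
\[
c_1\bigl(1-\varphi_0(\ol a)\bigr)=c_2\Delta,\qquad\Delta=\begin{cases}\varphi_0(a)-1&\text{if } a\notin\partial_0D,\\ \partial_\beta\varphi_0(a)&\text{if } a\in\partial_0D.\end{cases}
\]
If $\varphi_0(\ol a)<1$, solving for $c_1$ gives $h=c_2h_a$. If $\varphi_0(\ol a)=1$, then $\Delta>0$ by \eqref{e-mono}, so $c_2=0$ and $h=c_1h_a$.
\end{proof}

\subsection{Proof of assertion (ii)}
By Lemma~\ref{l-harnack},
\be\label{e-dom}
e^{-C|z-z_0|}\le K(z,z_n)\le e^{C|z-z_0|},\qquad z\in E .
\ee
Every subsequence of $(z_n)$ therefore has a further subsequence along which $K(\cdot,z_n)$ converges pointwise to a function $h>0$ and $z_n/|z_n|$ converges to a unit vector $q$. Since $V(a)$ is closed, $q\in V(a)$. It suffices to show that $h=h_a/h_a(z_0)$.

The function $K(\cdot,z_n)$ is harmonic outside $z_n$. By \eqref{e-dom}, (H3) and dominated convergence, $h$ is harmonic. Proposition~\ref{p-ratio} gives $h(z+u)\le e^{a\cdot u}h(z)$ for all $z\in E$ and all unit vectors $u\in H$. The same inequality for the pair $(z+u,-u)$ shows that equality holds, so $h(x,y)=e^{\alpha\cdot x}h(0,y)$. By Proposition~\ref{p-harm}, $h$ is a multiple of $h_a$. Since $h(z_0)=1$, we conclude that $h=h_a/h_a(z_0)$. \qed

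\end{document}
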